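\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=magenta, linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal S}
\newcommand{\IS}{\mathcal I_{\mathcal S}}
\newcommand{\match}{\overset{\mathcal S}{\longleftrightarrow}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{The inducing operator as a change of compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imagine a general square system of linear equations in which each equation may use only certain unknowns. It has one solution if the equations can be matched to the unknowns, however many matchings there are, and no solution otherwise. From this observation we obtain a short proof of the theorem of Eur, Nepal, and Qin that the inducing operator of a bipartite graph preserves Lorentzian polynomials and realizable volume polynomials. The proof uses neither polymatroids nor symbol theorems. It shows that the operator takes the volume polynomial of a variety to that of a birational model.
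\end{abstract}

\maketitle

\section{Introduction}

Fix subsets $S_1, \dotsc, S_n$ of $[m] = \{1, \dotsc, m\}$, and write $\cS = (S_1, \dotsc, S_n)$. For $T \subseteq [n]$, let $C_T(\cS)$ count the subsets of $[m]$ that occur as the image of an injection $\mu\colon T \to [m]$ with $\mu(j) \in S_j$ for every $j \in T$. Eur, Nepal, and Qin proved the following about these numbers.

\begin{thm}\label{thm:main1}\cite[Theorem~1.1]{ENQ26}
Let $0 \leq r \leq m$. Then $f_{\cS,r} := \sum_{|T| = r} C_T(\cS) \prod_{j \in T} y_j$ is a realizable volume polynomial over every field, and it is Lorentzian.
\end{thm}

Their main result concerns an operator from which $f_{\cS,r}$ can be built.

\smallskip
\noindent\textbf{Notation.} We set $|\alpha| = \sum_i \alpha_i$ and $x^{[\alpha]} = \prod_i x_i^{\alpha_i}/\alpha_i!$. For a polynomial $g$, the truncation $g_{\leq b}$ keeps the terms in which every exponent is at most $b$. Varieties are reduced and irreducible. Cartier divisors $D_1, \dotsc, D_m$ on a projective variety $Y$ of dimension $d$ have the \emph{volume polynomial}
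\[
\vol(Y;D) := \sum_{|\alpha| = d} \Big(\int_Y D_1^{\alpha_1} \dotsm D_m^{\alpha_m}\Big)\, x^{[\alpha]}.
\]
As in \cite{GHMSW25}, a \emph{realizable volume polynomial} over a field $\kk$ is a nonnegative rational multiple of some $\vol(Y;D)$, with $Y$ a variety over $\kk$ and each $D_i$ semiample. On a product of projective spaces, $h_i$ denotes the hyperplane class of the $i$-th factor.

\begin{defn}
An \emph{$\cS$-matching} from $\alpha \in \ZZ_{\geq 0}^m$ to $\beta \in \ZZ_{\geq 0}^n$ is an array $(w_{ij})$ of nonnegative integers with $\sum_j w_{ij} = \alpha_i$ and $\sum_i w_{ij} = \beta_j$, such that $w_{ij} = 0$ whenever $i \notin S_j$. The notation $\alpha \match \beta$ means that one exists. The \emph{inducing operator} is the linear map
\[
\IS\colon \RR[x_1, \dotsc, x_m] \to \RR[y_1, \dotsc, y_n], \qquad x^{[\alpha]} \mapsto \sum_{\beta\,:\,\alpha \match \beta} y^{[\beta]}.
\]
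\end{defn}

\begin{thm}\label{thm:main2}\cite[Theorem~1.3]{ENQ26}
Let $\kk$ be any field.
\begin{enumerate}[label = (\alph*)]
\item If $f$ is a realizable volume polynomial over $\kk$, then so is $\IS(f)$.
\item If $f$ is Lorentzian, then so is $\IS(f)$.
\end{enumerate}
\end{thm}

The proof in \cite{ENQ26} goes through the symbol of $\IS$. The Hall--Rado theorem for polymatroids \cite{McD75} identifies the support of the symbol with a polymatroid induced from an auxiliary one on the edges of a bipartite graph. This polymatroid is linearly realizable, so the symbol is a volume polynomial by \cite{EL24}. The symbol theorems \cite[Theorem~3.2]{BH20} and \cite[Theorem~1.12]{GHMSW25} then give Theorem~\ref{thm:main2}. Theorem~\ref{thm:main1} needs in addition the realizability of elementary symmetric polynomials and the closure of both classes under taking multi-affine parts.

We use none of these results. Instead we write down a variety that realizes $\IS(f)$.

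\begin{thm}\label{thm:model}
Let $\kk$ be algebraically closed, let $N$ and $b$ be positive integers, and let $Y \subseteq (\PP^N)^m$ be a subvariety of dimension $d \leq N$. There is a projective variety $X$, birational to $Y$, with basepoint-free divisors $H_1, \dotsc, H_n$ such that
\[
\vol(X;H) = \IS\big(\vol(Y;h)\big)_{\leq b}.
\]
\end{thm}

The variety $X$ is the closure of the graph of a general linear map, with zero pattern given by $\cS$, on an affine chart of $Y$. The proof, in Section~\ref{sec:graph}, consists of a determinant expansion and a dimension count. Section~\ref{sec:lorentzian} derives Theorem~\ref{thm:main2}(b) from Theorem~\ref{thm:main2}(a) by a limit. Apart from textbook intersection theory, we need only the following properties of Lorentzian polynomials from \cite{BH20}.
\begin{enumerate}[label = (L\arabic*)]
\item\label{L1} They are closed under limits and partial derivatives (Definition~2.1 there), under linear substitutions with nonnegative coefficients (Theorem~2.10), and under products (Corollary~2.32).
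\item\label{L2} They include all realizable volume polynomials over $\CC$ (Theorem~4.6).
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}(a) from Theorem~\ref{thm:model}]
We begin with two standard reductions, also made in \cite[Section~2]{GHMSW25}. Let $f \neq 0$ be a realizable volume polynomial of degree $d$ over $\kk$. Multiplying the divisors by a common positive integer makes them basepoint-free, so they define a morphism to $(\PP^N)^m$ for some $N > d$. By the projection formula, its image $Y$ has dimension $d$, and $f$ is a positive rational multiple of $\vol(Y;h)$. Next, the components of $Y_{\overline\kk}$ are conjugate over $\kk$, so each has volume polynomial proportional to that of $Y$. Every subvariety over $\overline\kk$ is such a component, namely for its image over $\kk$. Thus $\kk$ and $\overline\kk$ have the same realizable volume polynomials, and we may assume $\kk = \overline\kk$.

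Theorem~\ref{thm:model} now shows that $\IS(f)_{\leq b}$ is a realizable volume polynomial over $\kk$ for every $b \geq 1$. Taking $b \geq d$ gives Theorem~\ref{thm:main2}(a).

For Theorem~\ref{thm:main1}, use the case $b = 1$ twice. The sequence consisting of $m$ copies of $\{1\}$ takes the volume polynomial $x_1^{[r]}$ of $\PP^r$, after truncation, to the elementary symmetric polynomial $e_r$ in $m$ variables. Then $\IS(e_r)_{\leq 1} = f_{\cS,r}$, because an $\cS$-matching between zero-one vectors is a bijection between their supports. So $f_{\cS,r}$ is realizable over every field, and it is Lorentzian by \ref{L2}.
\end{proof}

\begin{eg}
Take $\cS = (\{1\}, \{2\}, \{1,2\})$. The polynomial $x_1x_2$ comes from compactifying the affine plane as $\PP^1 \times \PP^1$. Compactify it instead in $\PP^1 \times \PP^1 \times \PP^2$, by $(s,t) \mapsto (s, t, (s,t))$. The three hyperplane classes are represented by vertical, horizontal, and general lines. Two parallel lines do not meet, and any other two meet once. The new volume polynomial is therefore
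\[
y_1y_2 + y_1y_3 + y_2y_3 + y_3^{[2]} = \IS(x_1x_2).
\]
\end{eg}

\section{The graph of a general linear map}\label{sec:graph}

In this section $\kk$ is algebraically closed. Put $P = (\PP^N)^m$ and $Q = (\PP^b)^n$, with hyperplane classes $h_1, \dotsc, h_m$ and $H_1, \dotsc, H_n$ respectively, and let $A = (\Aff^N)^m$ be the standard affine chart of $P$.

Let $L$ be an $nb \times mN$ matrix divided into blocks of size $b \times N$, whose $(j,i)$ block is zero if $i \notin S_j$. Choose the other entries to be general, so that a minor of $L$ vanishes only if it vanishes for every choice of these entries. View $L$ as a map $A \to (\Aff^b)^n \subset Q$, and let
\[
Z := \text{the closure of the graph of $L$ in } P \times Q.
\]
The projection $\pi\colon Z \to P$ is surjective and is an isomorphism over $A$. Hence $\dim Z = mN$, and the boundary $\partial Z := \pi^{-1}(P \setminus A)$ has smaller dimension. We abbreviate $\prod_i h_i^{N - \alpha_i}$ to $h^{N-\alpha}$.

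\begin{lem}\label{lem:det}
For $\alpha \in \{0, \dotsc, N\}^m$ and $\beta \in \ZZ_{\geq 0}^n$ with $|\alpha| = |\beta|$, we have
\[
\int_Z h^{N-\alpha} H^\beta =
\begin{cases}
1 & \text{if $\alpha \match \beta$ and $\beta_j \leq b$ for all $j$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Since $H_j^{b+1} = 0$, we may assume that all $\beta_j \leq b$. Cut $Z$ with $N - \alpha_i$ general hyperplanes from the $i$-th factor of $P$ and $\beta_j$ general hyperplanes from the $j$-th factor of $Q$, for all $i$ and $j$. These are $mN$ general members of basepoint-free systems, so the intersection is finite and misses $\partial Z$. It is thus the solution scheme of a square system of affine linear equations on $A$. Being finite, it is one reduced point if the system is nonsingular, and is empty otherwise.

The equations from $P$ leave $\alpha_i$ free parameters in the $i$-th factor of $A$. In these parameters, the equations from $Q$ have a square coefficient matrix $M$, whose $(j,i)$ block has size $\beta_j \times \alpha_i$ and is zero if $i \notin S_j$. If $\det M \neq 0$, pick a nonzero term in the expansion of the determinant, and let $w_{ij}$ be the number of its factors in the $(j,i)$ block. Then $w$ is an $\cS$-matching from $\alpha$ to $\beta$.

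Conversely, given such a matching $w$, there is a permutation matrix with $w_{ij}$ ones in the $(j,i)$ block. By our choice of $L$, a submatrix of $L$ with $\beta_j$ rows from each row block $j$ and $\alpha_i$ columns from each column block $i$ is therefore nonsingular. This submatrix is $M$ for a suitable choice of coordinate hyperplanes. Nonsingularity of the system is an open condition on the hyperplanes, so it holds for general ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We first move $Y$. The group $G = (\mathrm{GL}_{N+1})^m$ acts transitively on $P$, and translating $Y$ does not change $\vol(Y;h)$. The set
\[
\{(g,p,z) \in G \times Y \times \partial Z : gp = \pi(z)\}
\]
has fibers of dimension $\dim G - mN$ over $Y \times \partial Z$, so its dimension is less than $\dim G + d$. Its fiber over a general $g \in G$ is therefore empty or of dimension less than $d$. That fiber is $\partial Z \cap \pi^{-1}(gY)$. Replacing $Y$ by $gY$, we may assume that
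\[
\dim\big(\partial Z \cap \pi^{-1}(Y)\big) < d.
\]
In particular $Y$ meets $A$, since $\pi$ is surjective. Let $X$ be the closure of $\pi^{-1}(Y \cap A) \cong Y \cap A$. It is a projective variety birational to $Y$, and the $H_j$ are basepoint-free on it.

The intersection $Z \cap (Y \times Q) = \pi^{-1}(Y)$ is the union of $X$ and a set of smaller dimension. It thus has the expected dimension $d$ in the smooth variety $P \times Q$, and $X$ is its only component. Over $A$ it is the reduced scheme $Y \cap A$. A generically reduced component of a proper intersection has intersection multiplicity one \cite[Proposition~8.2]{Ful98}, so in the Chow ring of $P \times Q$ we have
\[
[X] = [Z] \cdot [Y \times Q].
\]
Write $\vol(Y;h) = \sum_\alpha c_\alpha x^{[\alpha]}$. The classes $h^\alpha$ and $h^{N-\alpha}$ form dual bases for $P$, so $[Y \times Q] = \sum_\alpha c_\alpha h^{N-\alpha}$. For $|\beta| = d$ we obtain
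\[
\int_X H^\beta = \sum_\alpha c_\alpha \int_Z h^{N-\alpha} H^\beta.
\]
By Lemma~\ref{lem:det}, the right side is the coefficient of $y^{[\beta]}$ in $\IS(\vol(Y;h))_{\leq b}$.
\end{proof}

\begin{rem}
Both steps have precedents. Detecting matchings by a general determinant is classical; see \cite{Edm67}. That closures of linear spaces have multidegrees zero or one is known in much greater generality \cite{AB16, Li18, EL24}. For $N = b = 1$, the variety $Z$ is the matroid Schubert variety by which R\"ohrle and Ulirsch \cite{RU24} realize the regular minor polynomial of a matrix. Setting the variables for $P$ equal in that polynomial and extracting a coefficient is another way to see that $f_{\cS,r}$ is Lorentzian.

The dimension count is Kleiman's \cite{Kle74}, and intersecting with a general translate is also the idea behind the symbol theorem of \cite{GHMSW25}. The difficulty there is that the intersection can be reducible, and one must prove that its components are algebraically equivalent \cite[Lemma~2.1]{GHMSW25}. The point of the present proof is that $\IS$ is represented by a \emph{graph}. This makes the intersection irreducible for free, and it lets us read the matchings directly from a determinant.
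\end{rem}

\section{From volume polynomials to Lorentzian polynomials}\label{sec:lorentzian}

To reach all Lorentzian polynomials, we apply Theorem~\ref{thm:main2}(a) to a product of linear forms and pair the result with $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}(b)]
Let $f = \sum_\alpha c_\alpha x^{[\alpha]}$ be Lorentzian. For a positive integer $q$, introduce variables $u_{is}$ for $i \in [m]$ and $s \in [q]$, and set
\[
p_q := \prod_{i,s} (x_i + u_{is}), \qquad \bar u_i := \frac{u_{i1} + \dotsb + u_{iq}}{q}.
\]
The polynomial $p_q$ is a volume polynomial of $(\PP^1)^{mq}$, where $u_{is}$ corresponds to $h_{is}$ and $x_i$ to $\sum_s h_{is}$. Extend $\IS$ to $\RR[x,u]$ by treating the $u_{is}$ as constants. The extension is again an inducing operator: add each pair $(i,s)$ to the ground set, and append the singleton $\{(i,s)\}$ to $\cS$. By Theorem~\ref{thm:main2}(a) and \ref{L2}, the polynomial $\IS(p_q)$ is Lorentzian. By \ref{L1}, so is
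\[
\IS(p_q)\, f(\bar u) = \IS\big(p_q\, f(\bar u)\big),
\]
and so is its coefficient of $\prod_{i,s} u_{is}$, which is obtained by differentiating once in each $u_{is}$ and setting $u = 0$. This coefficient is $\IS(f_q)$, where $f_q$ is the coefficient of $\prod_{i,s} u_{is}$ in $p_q\, f(\bar u)$.

To compute $f_q$, consider a square-free monomial in $u$ that contains $\alpha_i$ of the variables $u_{i1}, \dotsc, u_{iq}$ for each $i$. Its coefficient in $f(\bar u)$ is $c_\alpha q^{-|\alpha|}$, and the coefficient of the complementary monomial in $p_q$ is $\prod_i x_i^{\alpha_i}$. Hence
\[
f_q = \sum_\alpha c_\alpha \prod_{i=1}^m \binom{q}{\alpha_i} \Big(\frac{x_i}{q}\Big)^{\alpha_i} \longrightarrow f \qquad \text{as } q \to \infty.
\]
Thus $\IS(f) = \lim_q \IS(f_q)$ is Lorentzian by \ref{L1}.
\end{proof}

\begin{rem}
This argument is a variant of the proof of the Lorentzian symbol theorem \cite[Theorem~3.2]{BH20}, which in turn follows \cite{BB09}. The familiar approximation of $e^{x\partial}$ by $(1 + x\partial/q)^q$ takes the place of polarization. A reader who prefers to quote that theorem may skip this section. Indeed, for $b \geq mN$, Lemma~\ref{lem:det} says that the volume polynomial of $Z$ is $\sum_{\alpha \in \{0, \dotsc, N\}^m} \IS(x^{[\alpha]})\, u^{[N-\alpha]}$, which up to a positive constant is the symbol computed in \cite[Section~2]{ENQ26}.
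\end{rem}

\end{document}
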